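\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\uu}{\mathfrak u}
\newcommand{\ut}{\widetilde{\mathfrak u}}
\newcommand{\vv}{\mathfrak v}
\newcommand{\A}{\mathcal A}
\newcommand{\m}{\mathbf m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ob}{\overline\Omega}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Submodules and Loewy filtrations of quantum forms]
{Submodule Lattices and Loewy Filtrations\\ of the Quantum de Rham Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
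Let $n\ge3$ and let $q^2$ have order $\ell\ge3$. Gu and Hu proved that the
homogeneous subspaces of the quantum divided power algebra $\A_q(n)$ and of
its truncations are indecomposable rigid $\uu_q(\mathfrak{sl}_n)$-modules.
These are the $0$-forms of the quantum de Rham complex $\Omega_q(n)$. The
present paper treats forms of every degree. The complex and its truncations
are decomposed into indecomposable modules, every summand is proved to be
rigid, and all Loewy layers are computed. Over $\uu_q(\mathfrak{gl}_n)$, all
submodules of the homogeneous subspaces are determined, also for the quantum
Grassmann superalgebra. The main tool is a centralizer theorem: up to sign
operators, $\uu_q(\mathfrak{gl}_n)$ acts on $\Omega_q(n)$ as the full
centralizer of the de Rham differential, the Koszul differential and $n$
commuting shift operators, among operators preserving the bidegree.
\end{abstract}

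\maketitle

\section{Introduction}

\noindent{\it 1.1.} At a root of unity, the representation theory of a quantum
group resembles that of an algebraic group in positive characteristic
(Lusztig \cite{Lu}). Even for familiar modules one has to ask how the
composition factors fit together. For symmetric powers this was answered by
Doty \cite{Do} in the modular case and by Thams \cite{Th} for quantum $GL_n$.
There every submodule is spanned by monomials. The small quantum group
$\uu_q(\mathfrak{sl}_n)$ sees weights only modulo the order of $q$, and its
submodules can come in continuous families.

\medskip
\noindent{\it 1.2.} Hu \cite{Hu} introduced the quantum divided power algebra
$\A_q(n)$ as a module algebra over $\uu_q(\mathfrak{sl}_n)$. For $n=2$ and $q$
of even order, Semikhatov \cite{Se} found indecomposable decompositions for the
divided-power plane and for the $1$-forms of its Wess--Zumino complex. In
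higher rank, Gu and Hu obtained the following.

\begin{theorem}[{\cite[Theorems 3.8, 3.10, 3.12]{GH}}]
Let $n\ge3$, let $q^2$ have order $\ell\ge3$, and let $m\ge1$. The monomials of
$\A_q(n)$ of a given degree with all exponents less than $m\ell$ span, if there
are any, an indecomposable rigid $\uu_q(\mathfrak{sl}_n)$-module. Its Loewy
filtration is given by the energy degree $\sum_i\lfloor\alpha_i/\ell\rfloor$ of
the monomials $x^{(\alpha)}$.
\end{theorem}

Feng, Hu and Rosso \cite{FHR} extended this to the quantum Grassmann
superalgebra over $\uu_q(\mathfrak{gl}(n|n'))$. Both papers also construct
quantum de Rham complexes and compute their cohomology. Two questions remain.
What are \emph{all} the submodules of the modules in Theorem 1.1? And what
becomes of Theorem 1.1 for the higher terms of the quantum de Rham complex
$\Omega_q(n)$ of \cite{GH}?

\medskip
\noindent{\it 1.3.} Let $\Omega^p_s(\m)$ be the space of $p$-forms of total
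degree $s$, where the $i$-th exponent is less than $m_i\ell$ and
$1\le m_i\le\infty$. We answer the second question for all $p$, $s$ and $\m$,
under the hypotheses $n\ge3$, $\ell\ge3$ of Theorem 1.1. If $\ell\mid s$, then
$\Omega^p_s(\m)$ is zero or an indecomposable rigid
$\uu_q(\mathfrak{sl}_n)$-module. If $\ell\nmid s$, it is the direct sum of the
closed $p$-forms and a copy of the closed $(p{+}1)$-forms, and each of the two
is zero or indecomposable and rigid. All Loewy layers are given explicitly
(Theorems 5.2 and 5.5, Corollary 5.6). Theorem 1.1 is the case $p=0$,
$m_1=\dots=m_n$.

We also list all $\uu_q(\mathfrak{gl}_n)$-submodules of these indecomposable
modules (Theorems 3.6, 5.2 and 5.4). For the modules of \cite{GH} and
\cite{FHR}, they correspond to Macaulay inverse systems in $n$ variables, cut
down to an interval of degrees. The same lists hold over
$\uu_q(\mathfrak{sl}_n)$ when $n$ is prime to the order of $q$. Otherwise there
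can be further $\uu_q(\mathfrak{sl}_n)$-submodules. We classify those only for
$0$-forms and $q$ of odd order (Corollary 3.7).

The results on forms come from an exact description of the algebra of operators
by which the small quantum group acts (Theorem 4.7). Several ingredients are
borrowed. Adding variables and passing to the multilinear weight space is the
Schur functor technique \cite[Ch.~6]{Gr}. The two differentials give an action
of quantum $\mathfrak{gl}(1|1)$, whose link with exterior powers of the Burau
representation is well known; see \cite{RSW}. The algebras in Definition 3.4 are
versions of Beilinson's \cite{Be}. In the modular theory they arise from
Frobenius direct images on projective space; compare \cite{HKR}.

\medskip
\noindent{\it 1.4.} Section 2 fixes notation. Section 3 introduces the shift
operators and determines the submodules of the $0$-forms. Section 4 proves the
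centralizer theorem. Section 5 applies it to forms of every degree.

\section{Notation and known results}

\noindent{\it 2.1. Quantum differential forms.} Let $k$ be an algebraically
closed field of characteristic zero and let $q\in k^*$ be such that $q^2$ has
order $\ell$. Put $[a]=(q^a-q^{-a})/(q-q^{-1})$ and $\eta=q^\ell=\pm1$. Then
$[a+\ell]=\eta[a]$, and $[a]=0$ if and only if $\ell\mid a$. Let
$\varepsilon_i$ be the standard basis of $\Z^n$ and
$\beta_i=\varepsilon_i-\varepsilon_{i+1}$. For $\gamma\in\Z^n$ write
$|\gamma|=\sum_i\gamma_i$ and $\gamma_{<j}=\sum_{i<j}\gamma_i$, and similarly
$\gamma_{\le j}$, $\gamma_{>j}$.

The space $\Omega=\Omega_q(n)=\A_q(n)\otimes\wedge_q(n)$ has the basis
$x^{(\alpha)}dx^\mu$, where $\alpha\in\Z_+^n$ and $\mu\in\{0,1\}^n$. A symbol
with exponents outside this range means zero. This vector has \emph{weight}
$\gamma=\alpha+\mu$ and \emph{bidegree} $(p,s)=(|\mu|,|\gamma|)$. We call $p$
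the form degree and $s$ the total degree, and write $\Omega_\gamma$,
$\Omega_s$, $\Omega^p_s$ for the homogeneous subspaces. Let $\sigma_i$ act on
$\Omega_\gamma$ by $q^{\gamma_i}$. The tensor product action of
$\uu_q(\mathfrak{sl}_n)$ in \cite[\S\S2, 4]{GH} is given by
$K_i=\sigma_i\sigma_{i+1}^{-1}$ and
\begin{align}
e_i.\,x^{(\alpha)}dx^\mu&=q^{\mu_i-\mu_{i+1}}[\alpha_i{+}1]\,
x^{(\alpha+\beta_i)}dx^\mu+x^{(\alpha)}dx^{\mu+\beta_i},\\
f_i.\,x^{(\alpha)}dx^\mu&=[\alpha_{i+1}{+}1]\,x^{(\alpha-\beta_i)}dx^\mu
+q^{\alpha_{i+1}-\alpha_i}x^{(\alpha)}dx^{\mu-\beta_i}.
\end{align}

For $\m=(m_1,\dots,m_n)$ with $1\le m_i\le\infty$, let $\Omega(\m)$ be the
submodule spanned by the basis vectors with $\alpha_i<m_i\ell$ for all $i$. The
elements of $\Ob=\Omega(1,\dots,1)$ are called \emph{restricted}. Put
$\A^{(s)}(\m)=\Omega^0_s(\m)$ and $\overline\A{}^{(s)}=\Ob{}^0_s$.

\medskip
\noindent{\it 2.2. Three algebras of operators.} Let $\uu$ be the image of
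$\uu_q(\mathfrak{sl}_n)$ in $\End\Omega$. Let $\ut$ be generated by $\uu$ and
the $\sigma_i$; this is the image of $\uu_q(\mathfrak{gl}_n)$. Let
$\vv\subseteq\ut$ be generated by
$$E_i=\sigma_i^{-1}e_i,\qquad F_i=\sigma_{i+1}^{-1}f_i,\qquad \sigma_j^2 .$$
For $\rho\in(\Z/\ell)^n$, the algebra $\vv$ contains the projection $1_\rho$
onto $\Omega_{[\rho]}=\bigoplus_{\gamma\equiv\rho}\Omega_\gamma$.

If $\eta=1$, then $\ell$ is odd and $\vv=\ut$. If $\eta=-1$, the
$\ut$-submodules are the $\vv$-submodules that are graded by weight modulo
$2\ell$. On $\Omega_s$ we have $\sigma_1^n=q^s\prod_iK_i^{n-i}$. So $\uu$ and
$\ut$ have the same image in $\End\Omega_s$ if $n$ is prime to the order of $q$.

\medskip
\noindent{\it 2.3. Graded modules.} A module is \emph{rigid} if its socle and
radical filtrations coincide.

\begin{lemm}
Let $M$ be a finite-dimensional weight-graded subquotient of $\Omega$. Its socle
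filtration, its radical filtration and its indecomposability are the same over
$\uu$, $\ut$ and $\vv$.
\end{lemm}
\begin{proof}
We use the following facts from \cite[\S3]{GG}. For a finite-dimensional graded
module over a finite-dimensional $\Z$-graded algebra, the socle and radical
equal the graded socle and graded radical, and graded indecomposability is
equivalent to indecomposability. Grade $M$ by a linear form $\Z^n\to\Z$ that
separates its weights. The images of the three algebras in $\End M$ are graded.
They have the same graded submodules, since the $\sigma_i$ are nonzero scalars
on each weight space.
\end{proof}

The next criterion is a variant of \cite[Proposition 2.4.1]{BGS}.

\begin{lemm}
Let $\Gamma=\bigoplus_{i\ge0}\Gamma_i$ be a finite-dimensional graded algebra
with $\Gamma_0$ semisimple. Let $M=\bigoplus_{h_0\le h\le h_1}M_h$ be a module
with $\Gamma_iM_h\subseteq M_{h-i}$. Suppose that for $h_0<h\le h_1$ we have
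$\Gamma_1M_h=M_{h-1}$, and that $\Gamma_1$ annihilates no nonzero vector of
$M_h$. Then the subspaces $M_{\le h}$ form both the socle and the radical
filtration of $M$.
\end{lemm}
\begin{proof}
The radical of $\Gamma$ is $\Gamma_{>0}$, and
$\Gamma_{>0}M_{\le h}=M_{\le h-1}$. The annihilator of $\Gamma_{>0}$ in
$M/M_{<h}$ is graded, so it is the image of $M_h$.
\end{proof}

\noindent{\it 2.4. Convention.} Throughout, $\ell\ge3$, $n\ge2$, and
$$L=n(\ell-1),\qquad \bar m=\sum_i(m_i-1)\le\infty .$$
In Section 5 we assume $n\ge3$, so that $L\ge2\ell$.

\section{Shift operators and the submodule lattice of $\A^{(s)}(\m)$}

\noindent{\it 3.1. Shift operators.} The following operators lower the energy
degree by one.

\begin{defi}
For $1\le j\le n$, put
$T_j(x^{(\alpha)}dx^\mu)=\eta^{\mu_{>j}}x^{(\alpha-\ell\varepsilon_j)}dx^\mu$.
\end{defi}

\begin{prop}
The $T_j$ commute with one another and with $\vv$.
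\end{prop}
\begin{proof}
The first claim is clear. The second follows from
$$T_je_i=\eta^{\delta_{ij}}e_iT_j,\qquad
T_jf_i=\eta^{\delta_{i+1,j}}f_iT_j,\qquad
T_j\sigma_i=\eta^{\delta_{ij}}\sigma_iT_j .$$
To verify these, compare coefficients in (2.1) and (2.2), noting that
$\mu\mapsto\mu\pm\beta_i$ changes $\mu_{>j}$ only for $j=i$. A term could vanish
on just one side only if it raises $\alpha_j$ from $\ell-1$ to $\ell$. Such a
term has the factor $[\ell]=0$.
\end{proof}

Let $P=k[T_1,\dots,T_n]=\bigoplus_tP_t$. Its graded dual $D=\bigoplus_jD_j$ has
the basis $y^{(\nu)}$, $\nu\in\Z_+^n$, with
$T_iy^{(\nu)}=y^{(\nu-\varepsilon_i)}$. By duality, a $P$-linear map $D\to D$
lowering degrees by $t$ is multiplication by a unique element of $P_t$, and it
is zero if $t<0$. Give $y^{(\nu)}$ the weight $\ell\nu$. There is a
weight-preserving isomorphism of $P$-modules
\begin{equation}
\Ob\otimes D\longrightarrow\Omega,\qquad
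x^{(\alpha)}dx^\mu\otimes y^{(\nu)}\longmapsto
\eta^{\sum_j\nu_j\mu_{>j}}\,x^{(\alpha+\ell\nu)}dx^\mu .
\end{equation}
Let $N=\bigoplus_{0\le j\le\bar m}N_j\subseteq D$ be spanned by the $y^{(\nu)}$
with $\nu_i<m_i$ for all $i$. Both $N$ and $\Omega(\m)$ are the common kernel of
the $T_i^{m_i}$ with $m_i<\infty$. So in any $P$-linear description of $\Omega$,
truncation amounts to replacing $D$ by $N$.

Call a finite interval of integers $J\subseteq[0,\bar m]$ \emph{admissible} if
$|J|\ge2$, or $J=\{0\}$, or $J=\{\bar m\}$.

\begin{lemm}
$(1)$ For $1\le j\le\bar m$, the maps $T_i:N_j\to N_{j-1}$ have zero common
kernel, and their images span $N_{j-1}$.

$(2)$ Let $J$ be admissible. A weight-preserving endomorphism of
$\bigoplus_{j\in J}N_j$ that commutes with the maps $T_i$ between its summands
is a scalar.
\end{lemm}
\begin{proof}
(1) is immediate from the monomial basis. In (2), the space is a line if
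$|J|=1$. Let $|J|\ge2$. The endomorphism is diagonal, and it has equal
eigenvalues at $\nu$ and $\nu-\varepsilon_i$ whenever both occur. Let
$\nu\ne\nu'$ occur in the same degree. Choose $a,b$ with $\nu_a<\nu'_a$ and
$\nu_b>\nu'_b$. One of $\nu+\varepsilon_a$, $\nu-\varepsilon_b$ occurs, and it
links $\nu$ to $\nu+\varepsilon_a-\varepsilon_b$, which is closer to $\nu'$.
Hence the eigenvalue is constant in each degree. By (1) it is independent of
the degree.
\end{proof}

\noindent{\it 3.2. Modules of type $J$.} We isolate a structure that will occur
again in Section 5.

\begin{defi}
Let $J\subseteq[0,\bar m]$ be a finite interval. A weight-graded submodule $M$
is \emph{of type $J$} if there is a weight-preserving identification
$M=\bigoplus_{j\in J}S_j\otimes N_j$, with $0<\dim S_j<\infty$, under which the
image of $\vv$ in $\End M$ equals the image of
$$\bigoplus_{j,j'\in J}\Hom_k(S_j,S_{j'})\otimes P_{j-j'} .$$
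\end{defi}

\begin{prop}
Let $M$ be of type $J$.

$(1)$ The $\vv$-submodules of $M$ are exactly the spaces
$\bigoplus_{j\in J}S_j\otimes W_j$, where $W_j\subseteq N_j$ are subspaces with
$T_iW_j\subseteq W_{j-1}$ for all $i$ whenever $j,j-1\in J$. For $\eta=-1$, the
$\ut$-submodules are those for which each $W_j$ is graded by $\nu$ modulo $2$.

$(2)$ $M$ is rigid of Loewy length $|J|$. Its layers are the $S_j\otimes N_j$,
with the least $j$ in the socle.

$(3)$ If $J$ is admissible, $M$ is indecomposable.
\end{prop}
\begin{proof}
A subspace stable under $\prod_j\End S_j$ has the form
$\bigoplus S_j\otimes W_j$. With 2.2 this gives (1). Part (2) follows from
Lemmas 2.2 and 3.3(1). A weight-preserving endomorphism of $M$ has the form
$\bigoplus1\otimes\theta_j$, where $(\theta_j)$ is as in Lemma 3.3(2). So (3)
follows from Lemma 2.1.
\end{proof}

\noindent{\it 3.3. The $0$-forms and the quantum Grassmann superalgebra.} In the
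next theorem we allow $n'\ge0$ additional odd variables. The superalgebra
$\Omega_q(n|n')$ of \cite[\S2]{FHR} has a basis $x^{(\alpha)}$ with
$\alpha\in\Z_+^n\times\{0,1\}^{n'}$. The generators $e_i,f_i$ $(i<n+n')$ of
$\uu_q(\mathfrak{gl}(n|n'))$ act by (2.1) and (2.2) with $\mu=0$, and the Cartan
generators act by $\sigma_i^{\pm1}$. Define $\ut$, $\vv$, $T_1,\dots,T_n$,
$\A^{(s)}(\m)$ and $\overline\A{}^{(s)}$ by the same formulas as before. Lemma
2.1 and Proposition 3.5 apply to $\ut$ and $\vv$ with the same proofs.

\begin{theorem}
For $n\ge2$ and $n'\ge0$, the module $\A^{(s)}(\m)$ is of type
$$J=\{\,j\mid 0\le j\le\bar m,\ 0\le s-j\ell\le L+n'\,\},\qquad
S_j=\overline\A{}^{(s-j\ell)} .$$
Hence Proposition $3.5(1)$ lists all its submodules. If $n+n'\ge3$ and
$J\ne\varnothing$, then $J$ is admissible.
\end{theorem}
\begin{proof}
Put $b_i=\ell-1$ for $i\le n$ and $b_i=1$ for $i>n$. For
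$0\le\rho_i\le b_i$, identify $x^{(\rho)}\otimes y^{(\nu)}$ with
$x^{(\rho+\ell\nu)}$. Let $i,t$ be adjacent indices. The generator $E$ or $F$ of
weight $\varepsilon_i-\varepsilon_t$ has the coefficient
$q^{-\alpha_i-1}[\alpha_i+1]$, which depends only on $\rho_i$. It kills
$x^{(\rho)}\otimes D$ if $\rho_i=b_i$. Otherwise, up to a nonzero scalar, it
acts by
$$x^{(\rho)}\otimes y\longmapsto
\begin{cases}
x^{(\rho+\varepsilon_i-\varepsilon_t)}\otimes y,&\rho_t>0,\\
x^{(\rho+\varepsilon_i+(\ell-1)\varepsilon_t)}\otimes T_ty,&\rho_t=0,\ t\le n,\\
0,&\rho_t=0,\ t>n.
\end{cases}$$
So the image of $\vv$ lies in the algebra of Definition 3.4.

Moves of the first kind are reversible, and they take any $\rho$ to the
lexicographically largest tuple with the same sum. Together with the $1_\rho$,
they therefore generate $\prod_j\End S_j$. For $0\le r\le L+n'-\ell$ and
$t\le n$, there is a $\rho$ with $|\rho|=r$, $\rho_t=0$ and $\rho_i<b_i$. A move
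of the second kind then gives $g\otimes T_t$ with
$0\ne g:\overline\A{}^{(r)}\to\overline\A{}^{(r+\ell)}$. These operators
generate the whole algebra.

If $J=\{j\}$ with $0<j<\bar m$, then $s-(j+1)\ell<0$ and $s-(j-1)\ell>L+n'$.
This gives $L+n'\le2\ell-2$, so $n+n'=2$.
\end{proof}

We return to $n'=0$.

\begin{coro}
Let $\eta=1$ and $n\ge3$. The $\uu_q(\mathfrak{sl}_n)$-submodules of
$M=\A^{(s)}(\m)$ are those of Proposition $3.5(1)$, unless both $0$ and $L$ occur
among the numbers $s-j\ell$, $j\in J$. In that case they are the spaces
$(1+\varphi)W$. Here $W$ is as in Proposition $3.5(1)$, and $\varphi$ is any
linear map from the top summand $S_j\otimes N_j$ to the bottom one, extended by
zero.
\end{coro}
\begin{proof}
By \cite[4.2]{Hu}, $\overline\A{}^{(r)}$ is simple for $0\le r\le L$, with
highest weight vector of exponent $(\ell-1,\dots,\ell-1,a,0,\dots,0)$. The
eigenvalues of the $K_i$ determine this exponent up to a multiple of
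$(1,\dots,1)$. As $n\ge3$, the only isomorphism among these modules is between
the trivial modules $\overline\A{}^{(0)}$ and $\overline\A{}^{(L)}$.

Let $x^{(\rho)}\in\bigoplus_jS_j$, with $|\rho|\ne0,L$ in the exceptional case.
By the density theorem, some $u\in\uu$ acts on $\bigoplus_jS_j$ as $1_\rho$. We
may replace $u$ by its component of weight zero. Then $u$ is diagonal on
monomials and commutes with the $T_i$, so $u=1_\rho$ on $M$. Outside the
exceptional case it follows that $\uu$ and $\ut$ have the same image in
$\End M$.

In the exceptional case each $\varphi$ is a $\uu$-endomorphism with
$\varphi^2=0$, because the top and bottom layers are trivial. A $\uu$-submodule
$W'$ is the direct sum of the $1_\rho W'$ with $|\rho|\ne0,L$ and a subspace
$W_*$ of the sum of the top and bottom summands. Choose $\varphi$ so that
$(1-\varphi)W_*$ is the sum of its intersections with these two summands. Then
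$(1-\varphi)W'$ is stable under $\uu$ and all $1_\rho$, hence under $\ut$.
\end{proof}

\begin{remark}
Layers such as $S_j\otimes N_j$ are isotypic over $\vv$. For $\eta=-1$, their
simple summands agree over $\uu$ only up to sign changes of the generators. For
instance, $K_1$ acts on $x_1^{(\ell)}$ by $-1$ and on $x_3^{(\ell)}$ by $1$. The
layers below, and those of \cite[Theorem 3.10(2)]{GH}, are to be read in this
sense.
\end{remark}

\section{The quantum de Rham complex and its centralizer}

\noindent{\it 4.1. De Rham and Koszul differentials.} Define weight-preserving
operators
\begin{align*}
\xi_j(x^{(\alpha)}dx^\mu)&=(-1)^{\mu_{<j}}x^{(\alpha-\varepsilon_j)}dx^{\mu+\varepsilon_j},\\
\xi^*_j(x^{(\alpha)}dx^\mu)&=(-1)^{\mu_{<j}}x^{(\alpha+\varepsilon_j)}dx^{\mu-\varepsilon_j}.
\end{align*}
On $\Omega_\gamma$ they vanish if $\gamma_j=0$. The others satisfy
$\{\xi_i,\xi_j\}=\{\xi_i^*,\xi_j^*\}=0$ and $\{\xi_i,\xi_j^*\}=\delta_{ij}$,
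where $\{a,b\}=ab+ba$. On $\Omega_\gamma$ put
$$d_j=q^{-\gamma_{<j}}\xi_j,\qquad
\kappa_j=q^{-\gamma_{\le j}}[\gamma_j]\,\xi_j^*,\qquad
d=\sum_jd_j,\qquad\kappa=\sum_j\kappa_j .$$
Then $d$ is the differential of \cite[4.2]{GH}, and $\kappa$ is the Koszul
differential.

\begin{prop}
$(1)$ $d^2=\kappa^2=0$, and $\{d,\kappa\}=q^{-s}[s]$ on $\Omega_s$.

$(2)$ $d$ and $\kappa$ commute with $\ut$.

$(3)$ All $d_i$ and $\kappa_i$ commute with all $T_j$.
\end{prop}
\begin{proof}
(1) We have
$\{d_j,\kappa_j\}=(q^{-2\gamma_{<j}}-q^{-2\gamma_{\le j}})/(q-q^{-1})$, and all
other anticommutators vanish. Now sum over $j$.

(2) For $j\ne i,i+1$, the operators $d_j,\kappa_j$ commute with $e_i,f_i$, since
the latter preserve $\gamma_i+\gamma_{i+1}$ and $\mu_i+\mu_{i+1}$. This reduces
the claim to $n=2$. Let $v_{\mu_1\mu_2}$ denote the basis vectors of a weight
space. On the space of weight $(a,b)$ the operators are
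\begin{equation}
\begin{array}{c|cccc}
 &e&f&d&q^{a+b}\kappa\\ \hline
v_{00}&[a{+}1]v_{00}&[b{+}1]v_{00}&v_{10}{+}q^{-a}v_{01}&0\\
v_{10}&q[a]v_{10}&[b{+}1]v_{10}{+}q^{b-a+1}v_{01}&-q^{-a}v_{11}&q^b[a]v_{00}\\
v_{01}&v_{10}{+}q^{-1}[a{+}1]v_{01}&[b]v_{01}&v_{11}&[b]v_{00}\\
v_{11}&[a]v_{11}&[b]v_{11}&0&q^b[a]v_{01}{-}[b]v_{10}
\end{array}
\end{equation}
where $e$ and $f$ land in the weights $(a+1,b-1)$ and $(a-1,b+1)$. Each
commutation relation reduces to $[c+1]=q[c]+q^{-c}=q^{-1}[c]+q^c$. Since
$[0]=0$, the table is compatible with the convention on vanishing symbols.

(3) Lowering $\gamma_j$ by $\ell$ multiplies the coefficients of $d_i$ and
$\kappa_i$ by $\eta$ if $i>j$, and leaves them unchanged otherwise. The factor
$\eta^{\mu_{>j}}$ in $T_j$ compensates for this. The only step raising
$\alpha_j$ from $\ell-1$ to $\ell$ is $\kappa_j$ at $\gamma_j=\ell$, and its
coefficient is zero.
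\end{proof}

Let $C_s$ be the algebra on generators $d,\kappa$ with the relations in (1). It
depends only on $s$ modulo $\ell$. It is $M_2(k)$ if $\ell\nmid s$. If
$\ell\mid s$, it is the exterior algebra $C$ with basis $1,d,\kappa,d\kappa$,
which is self-injective.

\medskip
\noindent{\it 4.2. The residue classes.} We describe each $\Omega_{[\rho]}$ as a
module over $d$, $\kappa$ and $P$.

\begin{lemm}
Let $\rho\ne0$ and choose $i$ with $\rho_i\ne0$. Let $X$ be $\Omega_\gamma$ or
$\Ob_\gamma$, where $\gamma\equiv\rho$ and $|\gamma|=s$.

$(1)$ If $\ell\nmid s$, let $Y_\rho\subseteq\Omega_{[\rho]}$ be spanned by the
basis vectors with $\mu_i=0$. Then $d$ maps $X\cap Y_\rho$ isomorphically onto
$X\cap\Ker d$.

$(2)$ If $\ell\mid s$, choose a second index $j$ with $\rho_j\ne0$. Let
$Y_\rho\subseteq\Omega_{[\rho]}$ be spanned by the basis vectors with $\mu_i=0$
and $\mu_j=1$. Then the action map $C\otimes(X\cap Y_\rho)\to X$ is bijective.

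In both cases $X$ is a projective and injective $C_s$-module, and $(3.1)$
identifies $Y_\rho$ with $(Y_\rho\cap\Ob)\otimes D$.
\end{lemm}
\begin{proof}
By Proposition 4.1(3), $X$ is stable under all $d_t$ and $\kappa_t$. On $X$, the
anticommutator $\{d,\kappa_i\}$ is a nonzero scalar. So $d$ and $\kappa_i$ define
an action of $M_2(k)$, and $\Ker\kappa_i=X\cap Y_\rho$. This gives (1).

In (2), $\{\kappa,d_j\}$ is also a nonzero scalar, and all other anticommutators
among $d,\kappa,\kappa_i,d_j$ vanish. These four operators define an action of
the Clifford algebra $M_4(k)$. Hence $X$ is freely generated over $C$ by
$\Ker\kappa_i\cap\Ker d_j=X\cap Y_\rho$. The last assertion holds because (3.1)
preserves $\mu$ and residue classes.
\end{proof}

Let $K=\Omega_{[0]}$, and let $\Lambda=\bigoplus_a\Lambda^a$ be the exterior
algebra on $\zeta_1,\dots,\zeta_n$, where $\zeta_j$ has weight
$\ell\varepsilon_j$ and bidegree $(1,\ell)$.

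\begin{lemm}
There is a $P$-linear identification $K=\Lambda\otimes D$ under which
$d=\sum_j\zeta_j\otimes T_j$ and $\kappa=0$. Every bidegree-preserving
$P$-linear endomorphism of $K$ that commutes with $d$ is a scalar.
\end{lemm}
\begin{proof}
On $K$ all $[\gamma_j]$ vanish, so $\kappa=0$. A basis of $K$ is given by
$w(\nu,\mu)=x^{(\ell\nu+(\ell-1)\mu)}dx^\mu$. Put
$$\zeta_jw(\nu,\mu)=(-1)^{\mu_{<j}}\eta^{\nu_{<j}+|\mu|}\,w(\nu,\mu+\varepsilon_j).$$
These operators anticommute, commute with the $T_i$, and satisfy
$d_j=\zeta_jT_j$. They generate $K$ freely from the span of the
$w(\nu,0)$, which is $D$. An endomorphism as in the statement has the form
$g\otimes1$, where $g\in\End\Lambda$ preserves degrees. As the $T_j$ are linearly
independent, $g$ commutes with each $\zeta_j$. So $g$ is the scalar $g(1)$.
\end{proof}

We note a consequence in the spirit of the Cartier isomorphism. For
$I=(T_1^m,\dots,T_n^m)$ it recovers the dimension $\binom np$ of
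\cite[Theorem 4.6]{GH}.

\begin{coro}
For any graded ideal $I\subseteq P$, the subcomplex of $(\Omega,d)$ annihilated
by $I$ has $p$-th cohomology $\operatorname{Tor}^P_p(P/I,k)^*$.
\end{coro}
\begin{proof}
If $\rho_i\ne0$, a multiple of $\kappa_i$ is a $P$-linear contracting homotopy
on $\Omega_{[\rho]}$. The part of $K$ annihilated by $I$ is the graded dual of
the Koszul complex of $P/I$.
\end{proof}

\noindent{\it 4.3. The multilinear weight space.} Fix $s\ge1$. Put
$\Omega^+=\Omega_q(n+s)$, and let $\vv^+$ be the corresponding algebra. Regard
$\Omega$ as the sum of the weight spaces of $\Omega^+$ supported on the first $n$
coordinates. This is compatible with $d$ and $\kappa$. Let
$\omega=(0,\dots,0,1,\dots,1)$, with $n$ zeros and $s$ ones.

\begin{lemm}
Every $C_s$-endomorphism of $\Omega^+_\omega$ that preserves form degree is
induced by an element of $\vv^+$ of weight zero.
\end{lemm}
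\begin{proof}
Number the last $s$ coordinates $1,\dots,s$. On $\Omega^+_\omega$ we have
$d=\sum q^{1-j}\xi_j$ and $\kappa=\sum q^{-j}\xi_j^*$. For $1\le i<s$ put
$$\psi_i=\xi_i-q\,\xi_{i+1},\qquad \psi_i^*=q^{-1}\xi_i^*-\xi_{i+1}^* .$$
Multiplication is a linear isomorphism
$\bigwedge(\xi)\otimes\bigwedge(\xi^*)\to\End\Omega^+_\omega$. Under it, the
supercommutator with $\kappa$ is contraction of the first factor by the linear
form $\{\kappa,-\}$, whose kernel is spanned by the $\psi_i$. The
supercommutator with $d$ is, up to sign, contraction of the second factor by
$\{d,-\}$, whose kernel is spanned by the $\psi_i^*$. So the endomorphisms in
question are spanned by the monomials
$\psi_{i_1}\cdots\psi_{i_t}\psi^*_{j_1}\cdots\psi^*_{j_t}$. Up to sign and
shorter monomials of the same kind, each is a product of $t$ operators
$\psi_i\psi_j^*$. It suffices to obtain these.

By (4.1), $U_i:=\psi_i\psi_i^*$ equals $[2]-f_ie_i$ on $\Omega^+_\omega$. It is
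therefore induced by an element of $\vv^+$ of weight zero. The anticommutator
$\{\psi_i^*,\psi_j\}$ is $[2]$ for $i=j$, is $-1$ for $|i-j|=1$, and is $0$
otherwise. For $|i-j|=1$ we get
$$U_iU_j-U_jU_i=\psi_j\psi_i^*-\psi_i\psi_j^*,\qquad
U_i(U_iU_j-U_jU_i)=-[2]\,\psi_i\psi_j^*-U_i .$$
Since $\ell\ge3$ we have $[2]\ne0$, and we obtain $\psi_i\psi_j^*$. For
$|i-j|\ge2$, let $j'$ be the neighbour of $j$ on the side of $i$. The commutator
of $\psi_i\psi_{j'}^*$ with $U_j$ is $-\psi_i\psi_j^*$. Induction on $|i-j|$
finishes the proof.
\end{proof}

\begin{lemm}
$(1)$ If $u\in\vv^+$ has weight supported on the first $n$ coordinates, then
$u|_\Omega\in\vv$.

$(2)$ Let $\gamma\in\Z_+^n$ with $|\gamma|=s$. There are a word $F^\gamma$ in the
$F_i$ that maps $\Omega_\gamma$ injectively into $\Omega^+_\omega$, and a word
$E^\gamma$ in the $E_i$ that maps $\Omega^+_\omega$ onto $\Ob_\gamma$.
\end{lemm}
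\begin{proof}
(1) The relation $e_if_j-f_je_i=\delta_{ij}(K_i-K_i^{-1})/(q-q^{-1})$ gives
$$E_iF_j\in k\,F_jE_i+k\,(\sigma_{i+1}^{-2}-\sigma_i^{-2}).$$
So $u$ is a sum of terms $FEh$ of the same weight, where $F$ is a word in the
$F_i$, $E$ is a word in the $E_i$, and $h$ is a polynomial in the $\sigma_j^2$.
If $E$ contains some $E_i$ with $i\ge n$, then it kills $\Omega$. Otherwise the
weight condition shows that $F$ contains no $F_i$ with $i\ge n$. Finally,
$\sigma_j=1$ on $\Omega$ for $j>n$.

(2) We pass from $\gamma$ to $\omega$ as follows. Take one unit from the last
nonzero coordinate among the first $n$. Move it to the right through zero
coordinates until it reaches the last zero coordinate. Do this $s$ times. Each
step changes two adjacent coordinates from $(a,0)$ to $(a-1,1)$. By (4.1), $f$
then acts by $v_{00}\mapsto v_{00}$ and $v_{10}\mapsto v_{10}+q^{1-a}v_{01}$,
which is injective. This defines $F^\gamma$.

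Let $E^\gamma$ follow the same path backwards. As $\Omega^+_\omega$ is
restricted, its image lies in $\Ob_\gamma$. If $\Ob_\gamma\ne0$, then
$a\le\ell$ at every step. There $e$ sends the restricted vectors
$v_{00},v_{01}$ to $[a]v_{00},v_{10}$. In weight $(a,0)$ the vector $v_{00}$ is
restricted only if $a<\ell$. So every step is surjective on restricted parts.
\end{proof}

\noindent{\it 4.4. The centralizer theorem.} We can now identify $\vv$.

\begin{theorem}
The algebra $\vv$ consists of all linear operators on $\Omega$ that preserve
bidegree and commute with $d,\kappa,T_1,\dots,T_n$.
\end{theorem}
\begin{proof}
Call this centralizer $\mathcal B$. By Propositions 3.2 and 4.1,
$\vv\subseteq\mathcal B$. By Lemma 4.3, $1_0\mathcal B1_0=k1_0$. It remains to
treat $\phi\in1_{\rho'}\mathcal B1_\rho$ with $(\rho,\rho')\ne(0,0)$. Such a
$\phi$ vanishes in total degree $0$.

Suppose that $\phi$ vanishes in all total degrees less than $s$, where $s\ge1$.
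Since $\phi$ commutes with the $T_j$,
\begin{equation}
\phi(\Omega_s)\subseteq\Omega_s\cap\bigcap_j\Ker T_j=\Ob_s .
\end{equation}
We claim that some $u\in1_{\rho'}\vv1_\rho$ agrees with $\phi$ in all total
degrees at most $s$.

Consider a component $\phi_{\gamma'\gamma}:\Omega_\gamma\to\Ob_{\gamma'}$, where
$\gamma\equiv\rho$, $\gamma'\equiv\rho'$ and $|\gamma|=|\gamma'|=s$. It is
$C_s$-linear, and so are the maps
$$F^\gamma:\Omega_\gamma\hookrightarrow\Omega^+_\omega,\qquad
E^{\gamma'}:\Omega^+_\omega\twoheadrightarrow\Ob_{\gamma'} .$$
By Lemma 4.2, at least one of $\Omega_\gamma$, $\Ob_{\gamma'}$ is projective and
injective. In the first case, lift $\phi_{\gamma'\gamma}$ through $E^{\gamma'}$
and compose with a left inverse of $F^\gamma$. In the second, extend it along
$F^\gamma$ and compose with a right inverse of $E^{\gamma'}$. Either way,
$\phi_{\gamma'\gamma}=E^{\gamma'}\theta F^\gamma$ for a $C_s$-endomorphism
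$\theta$ of $\Omega^+_\omega$. We may replace $\theta$ by its component that
preserves form degree. By Lemma 4.5, it is then induced by some $h\in\vv^+$ of
weight zero. Put
$$u_{\gamma'\gamma}=\bigl(E^{\gamma'}h\,1_{\omega}F^\gamma\bigr)\big|_\Omega ,$$
where $1_\omega\in\vv^+$ is the projection onto the residue class of $\omega$.
By Lemma 4.6(1), $u_{\gamma'\gamma}\in1_{\rho'}\vv1_\rho$.

The only weight of $\Omega^+$ of total degree at most $s$ that is congruent to
$\omega$ modulo $\ell$ is $\omega$ itself. Hence $u_{\gamma'\gamma}$ equals
$\phi_{\gamma'\gamma}$ on $\Omega_\gamma$ and kills every other weight space of
total degree at most $s$. So $u=\sum u_{\gamma'\gamma}$ proves the claim.

Apply the claim for $s=1,\dots,n\ell$ in turn, replacing $\phi$ by $\phi-u$ each
time. The remainder vanishes in total degrees at most $n\ell$. Since $\Ob_s=0$
for $s>n\ell$, it vanishes everywhere, by (4.2) and induction on $s$.
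\end{proof}

\section{Loewy filtrations of quantum forms and their rigidity}

\noindent{\it 5.1. The simple constituents.} From now on $n\ge3$. Define the
submodules
$$S^a_r=d\kappa\,\Ob{}^a_r .$$

\begin{lemm}
$(1)$ For $\ell\nmid r$, we have $S^a_r\ne0$ if and only if $1\le a\le n$ and
$0\le r-a\le L-1$.

$(2)$ For $\ell\mid r$, we have $S^a_r\ne0$ if and only if $1\le a\le n-1$ and
$1\le r-a\le L-1$.

$(3)$ Put $e=1$ in case $(1)$ and $e=2$ in case $(2)$. Then
$(1+z)^e\sum_a(\dim S^a_r)\,z^{a-1}$ is the coefficient of $t^r$ in
$$(1+tz)^n(1+t+\dots+t^{\ell-1})^n-(1+t^\ell z)^n .$$
\end{lemm}
\begin{proof}
Put $\overline Y=\Ob\cap\bigoplus_{\rho\ne0}Y_\rho$. For $\ell\nmid r$ we have
$S^a_r=\Ob{}^a_r\cap\Ker d$, so Lemma 4.2 gives
$d:\overline Y{}^{a-1}_r\cong S^a_r$. For $\ell\mid r$, Lemmas 4.2 and 4.3 give
$d\kappa:\overline Y{}^a_r\cong S^a_r$. These isomorphisms hold for every choice
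of the indices in Lemma 4.2.

Thus in (1), $S^a_r\ne0$ if and only if some restricted basis vector of bidegree
$(a-1,r)$ has an index $i$ with $\mu_i=0$ and $\alpha_i\ne0$. In (2) we need a
restricted basis vector of bidegree $(a,r)$ with such an index $i$, and also an
index $j$ with $\mu_j=1$ and $\alpha_j\ne\ell-1$. These conditions give the
stated ranges. The polynomial in (3) counts the restricted basis vectors outside
$K$, so (3) follows from Lemma 4.2.
\end{proof}

The descriptions below show that $\vv$ induces all of $\End S^a_r$. So the
nonzero $S^a_r$ are simple over $\vv$, and also over $\uu$ by Lemma 2.1.

\medskip
\noindent{\it 5.2. Total degree not divisible by $\ell$.} Put
$Z^p_s(\m)=\Omega^p_s(\m)\cap\Ker d$.

\begin{theorem}
Let $\ell\nmid s$. Then $\Omega^p_s(\m)\cong Z^p_s(\m)\oplus Z^{p+1}_s(\m)$ and
$Z^0_s(\m)=0$. For $1\le p\le n$, the module $Z^p_s(\m)$ is of type
$$J=\{\,j\mid0\le j\le\bar m,\ 0\le s-p-j\ell\le L-1\,\},\qquad
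S_j=S^p_{s-j\ell}.$$
So its submodules are given by Proposition $3.5(1)$. If it is nonzero, it is an
indecomposable rigid $\uu_q(\mathfrak{sl}_n)$-module of Loewy length $|J|$, with
layers $S^p_{s-j\ell}\otimes N_j$.
\end{theorem}
\begin{proof}
On $\bigoplus_{r\equiv s}\Omega_r$ the operator $\{d,\kappa\}$ is a nonzero
constant. So this space is $Z\oplus\kappa Z$, where $Z$ is the kernel of $d$, and
$\kappa$ is injective on $Z$. The same holds after truncation, which proves the
first assertion.

By Lemma 4.2(1), $Z\cong\bigoplus_p\bigoplus_{r\equiv s}S^p_r\otimes D$ as
$P$-modules, compatibly with weights and bidegrees. Let $\phi$ be a
bidegree-preserving $P$-endomorphism of $Z$. Extend it by
$\kappa z\mapsto\kappa\phi(z)$, and by zero in the other total degrees. The
extension commutes with $d$, $\kappa$ and $P$, so it lies in $\vv$ by Theorem
4.7. Hence $\vv$ acts on the $p$-forms in $Z$ as
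$\bigoplus_{r,t}\Hom_k(S^p_r,S^p_{r+t\ell})\otimes P_t$. By Lemma 5.1(1),
$Z^p_s(\m)$ is of type $J$.

If $J=\{j\}$ with $0<j<\bar m$, then $L\le2\ell-1$, which is false. So $J$ is
empty or admissible, and Proposition 3.5 and Lemma 2.1 apply.
\end{proof}

\noindent{\it 5.3. Total degree divisible by $\ell$: the submodules.} Put
$R=C\otimes P$. A \emph{vertex} is either a pair $(a,r)$ with $\ell\mid r$ and
$S^a_r\ne0$, or the symbol $*$. Put
$$S_{(a,r)}=S^a_r,\quad Q_{(a,r)}=C\otimes D,\qquad S_*=k,\quad
Q_*=K=\Lambda\otimes D .$$
In $Q_{(a,r)}$, the subspace $1\otimes D_j$ has bidegree $(a,r+j\ell)$. The
elements $d,\kappa\in C$ have bidegrees $(1,0)$, $(-1,0)$ and weight zero. By
Lemmas 4.2(2) and 4.3,
$\bigoplus_{\ell\mid s}\Omega_s\cong\bigoplus_vS_v\otimes Q_v$ as $R$-modules,
compatibly with weights and bidegrees. By Theorem 4.7, $\vv$ acts on this space
as
\begin{equation}
\Gamma=\bigoplus_{v,w}\Hom_k(S_v,S_w)\otimes\Hom_R(Q_v,Q_w),
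\end{equation}
where $\Hom_R$ denotes bidegree-preserving maps.

For $c\in\{1,d,\kappa,d\kappa\}$, let $|c|\in\{0,1,2\}$ be its length. Give
$c\otimes D_j$ the \emph{height} $j+1-|c|$, and give $\Lambda\otimes D_j$ the
height $j$.

\begin{lemm}
The spaces $\Hom_R(Q_v,Q_w)$ are spanned by the identity of $K$ and the following
maps, where $t\ge0$.

$(\mathrm i)$ $Q_{(a,r)}\to Q_{(a',r+t\ell)}$, $\ c\otimes y\mapsto cc'\otimes fy$.
Here $f\in P_t$, and $c'\in\{1,d,\kappa,d\kappa\}$ has form degree $a-a'$. This
lowers height by $|c'|+t$.

$(\mathrm{ii})$ $Q_{(a,(a-t)\ell)}\to K$,
$\ c\otimes y\mapsto c\,(\lambda\otimes fy)$. Here $\lambda\in\Lambda^a$ and
$f\in P_t$. This lowers height by $t+1$.

$(\mathrm{iii})$ $K\to Q_{(a,(a+t)\ell)}$,
$\ w\mapsto d\kappa\otimes\phi(w)+\kappa\otimes\phi(dw)$. Here
$\phi\in(\Lambda^a)^*\otimes P_t$ is viewed as a map $K\to D$. This lowers height
by $t+1$.
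\end{lemm}
\begin{proof}
Lemma 4.3 treats $K\to K$. An $R$-map from $C\otimes D$ is the same as a $P$-map
from $1\otimes D$. This gives (i) and (ii). Since $\kappa K=0$, an $R$-map
$K\to C\otimes D$ has the form
$w\mapsto d\kappa\otimes\phi(w)+\kappa\otimes\phi'(w)$ with $P$-maps
$\phi,\phi'$. It commutes with $d$ exactly when $\phi'=\phi d$. This gives (iii).
The bidegrees and heights are read off from the formulas.
\end{proof}

Thus $\Gamma$ is nonnegatively graded by the drop in height, and
$\Gamma_0=\prod_v\End S_v$.

Now fix $s$ with $\ell\mid s$. The case $p=0$ is Theorem 3.6. So is the case
$p=n$, since $\Omega^n_s(\m)\cong\A^{(s-n)}(\m)$ up to rescaling the $\sigma_i$.
Let $1\le p\le n-1$, and put
$$r_j=s-j\ell,\quad u_j=r_j-p,\quad j_0=s/\ell-p,\quad
J=\{\,j\mid0\le j\le\bar m,\ 1\le u_j\le L-1\,\}.$$
Then $\Omega^p_s(\m)=\bigoplus_vS_v\otimes M_v$, where $M_v$ is the truncated
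part of $Q_v$ of bidegree $(p,s)$. Write $X^c_j=c\otimes N_j$ for
$0\le j\le\bar m$. By Lemma 5.1(2), the $M_v$ consist of the following
\emph{pieces}:
\begin{equation}
\begin{array}{c|c|c|c}
\text{piece}&\text{vertex}&\text{height}&\text{present if and only if}\\ \hline
X^1_j&(p,r_j)&j+1&j\in J\\
X^d_j&(p-1,r_j)&j&p\ge2,\ \ 0\le u_j\le L-2\\
X^\kappa_j&(p+1,r_j)&j&p\le n-2,\ \ 2\le u_j\le L\\
X^{d\kappa}_j&(p,r_j)&j-1&j\in J\\
H=\Lambda^p\otimes N_{j_0}&*&j_0&0\le j_0\le\bar m
\end{array}
\end{equation}

\begin{theorem}
The $\vv$-submodules of $\Omega^p_s(\m)$ are exactly the spaces
$\bigoplus_vS_v\otimes W_v$, where the subspaces $W_v\subseteq M_v$ are carried
into one another by the maps of Lemma $5.3$. For $\eta=-1$, the $\ut$-submodules
are those for which each $W_v$ is graded by weight modulo $2\ell$.
\end{theorem}
\begin{proof}
The $\Gamma_0$-stable subspaces are the spaces $\bigoplus S_v\otimes W_v$. Now
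apply (5.1), Lemma 5.3 and 2.2.
\end{proof}

\noindent{\it 5.4. Total degree divisible by $\ell$: rigidity and
indecomposability.} We keep the notation of 5.3, and put $N_j=0$ outside
$0\le j\le\bar m$.

\begin{theorem}
Let $\ell\mid s$, $1\le p\le n-1$ and $M=\Omega^p_s(\m)$. If $J=\varnothing$,
then $M$ is zero or simple. Otherwise $M$ is an indecomposable rigid
$\uu_q(\mathfrak{sl}_n)$-module of Loewy length $|J|+2$. Its Loewy filtration is
the filtration by height. For $\min J-1\le h\le\max J+1$, the layer of height $h$
is
\begin{multline*}
\bigl(S^p_{r_{h-1}}\otimes N_{h-1}\bigr)\ \oplus\
\bigl((S^{p-1}_{r_h}\oplus S^{p+1}_{r_h})\otimes N_h\bigr)\\
\oplus\ \bigl(S^p_{r_{h+1}}\otimes N_{h+1}\bigr)\ \oplus\
\delta_{h,j_0}\bigl(\Lambda^p\otimes N_h\bigr),
\end{multline*}
where the last term is a sum of one-dimensional modules.
\end{theorem}
\begin{proof}
By Lemma 2.1 we may work over $\Gamma$. Recall that $L\ge2\ell$.

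Suppose $J=\varnothing$ and $M\ne0$. Then $u_j\in\{0,L\}$ for some
$j\in[0,\bar m]$. If $u_j=0$ then $j=0$, since otherwise $j-1\in J$. Likewise, if
$u_j=L$ then $j=\bar m$. In both cases $\A^{(s-p)}(\m)$ is a line. So $M$ is the
$p$-th quantum exterior power tensored with a one-dimensional module, and it is
simple. From now on $J\ne\varnothing$.

\smallskip
(I) \emph{The pieces that occur.} We record three facts about (5.2).

(a) If $j\in J$, then $X^d_j$ or $X^\kappa_j$ is present. Otherwise we have
$p=1$ or $u_j=L-1$, and also $p=n-1$ or $u_j=1$. As $n\ge3$ and $L>2$, this
leaves $(p,u_j)=(1,1)$ or $(n-1,L-1)$. Then $r_j$ is $2$ or $n\ell-2$, and
neither is divisible by $\ell$.

(b) If $X^d_j$ is present and $j\notin J$, then $u_j=0$. In that case
$j=\max J+1$, and $X^d_{j-1}$ is present because $u_{j-1}=\ell\le L-2$. If
$X^\kappa_j$ is present and $j\notin J$, then $u_j=L$. In that case
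$j=\min J-1$, and $X^\kappa_{j+1}$ is present because $u_{j+1}=L-\ell\ge2$.

(c) If $H$ is present, then $j_0\in J$, because $u_{j_0}=p(\ell-1)$.

In particular the heights run from $\min J-1$ to $\max J+1$.

\smallskip
(II) \emph{Rigidity.} For pieces $X,X'$, write $X\Rightarrow X'$ if some family
of maps from Lemma 5.3, each lowering height by one, sends $X$ into $X'$, has
zero common kernel on $X$, and has images spanning $X'$. Whenever both ends are
present, we have
\begin{gather*}
X^1_j\Rightarrow X^d_j\Rightarrow X^{d\kappa}_j,\qquad
X^1_j\Rightarrow X^\kappa_j\Rightarrow X^{d\kappa}_j,\\
X^c_j\Rightarrow X^c_{j-1},\qquad
X^1_{j_0}\Rightarrow H\Rightarrow X^{d\kappa}_{j_0}.
\end{gather*}
The first line uses right multiplication by $d$ and $\kappa$. The next relation
uses the $T_i$ and Lemma 3.3(1). The last two use (ii) and (iii) with $t=0$.

By (a)--(c), every piece not of least height is the source of such a relation,
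and every piece not of greatest height is the target of one. Distinct pieces of
the same height lie at distinct vertices, so $\Gamma_0$ separates them. Hence
both hypotheses of Lemma 2.2 hold for the grading of $M$ by height. The layers
are read off from (5.2).

\smallskip
(III) \emph{Indecomposability.} First, $J$ is admissible. Indeed, if $J=\{j\}$
with $0<j<\bar m$, then $L-\ell\le u_j\le\ell$. This forces $n=\ell=u_j=3$. Then
$3$ divides $p=r_j-u_j$, contrary to $1\le p\le2$.

Let $\theta$ be a weight-preserving idempotent endomorphism of $M$. It has the
form $\bigoplus_v1\otimes\theta_v$, where the $\theta_v$ preserve weights and
commute with the maps of Lemma 5.3. They preserve $X^{d\kappa}_j$, which is the
image of $M_{(p,r_j)}$ under right multiplication by $d\kappa$. By Lemma 3.3(2),
they act on $\bigoplus_{j\in J}X^{d\kappa}_j$ by a single scalar. Replacing
$\theta$ by $1-\theta$ if necessary, we may assume that this scalar is $0$.

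Let $j=\min J$. By (II), the socle of $M$ comes from the piece $X^{d\kappa}_j$
and possibly $X^\kappa_{j-1}$. If the latter is present, then by (b) we have
$X^\kappa_j\Rightarrow X^{d\kappa}_j$ and $X^\kappa_j\Rightarrow X^\kappa_{j-1}$.
The first relation shows that $\theta$ vanishes on $X^\kappa_j$. The second then
shows that it vanishes on $X^\kappa_{j-1}$. So the idempotent $\theta$ kills the
socle, and $\theta=0$. By Lemma 2.1, $M$ is indecomposable.
\end{proof}

Theorems 3.6, 5.2 and 5.5 together give the decomposition of the whole complex.

\begin{coro}
Let $n\ge3$ and $\ell\ge3$. For every $\m$ there is an isomorphism of
$\uu_q(\mathfrak{sl}_n)$-modules
$$\Omega(\m)\ \cong\ \bigoplus_{\ell\mid s}\ \bigoplus_{p=0}^n\Omega^p_s(\m)
\ \oplus\ \bigoplus_{\ell\nmid s}\ \bigoplus_{p=1}^nZ^p_s(\m)^{\oplus2},$$
and each nonzero module $\Omega^p_s(\m)$ or $Z^p_s(\m)$ on the right is
indecomposable and rigid.
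\end{coro}

For example, let $n=\ell=3$ and $\m=(2,2,2)$. By Lemma 5.1(3), the modules
$S^1_3$, $S^2_3$, $S^1_6$, $S^2_6$ have dimensions $7,1,1,7$. For the
$63$-dimensional module $\Omega^1_6(\m)$ we have $J=\{0,1\}$ and $j_0=1$. Its
Loewy layers, from the socle upwards, are
$$S^1_6,\qquad S^2_6\oplus(S^1_3)^{\oplus3},\qquad
S^1_6\oplus(S^2_3)^{\oplus3}\oplus k^{\oplus9},\qquad (S^1_3)^{\oplus3},$$
of dimensions $1,28,13,21$. Only two energy degrees occur here, so for forms the
energy filtration is in general not the Loewy filtration.

\begin{remark}
Theorem 1.1 does not extend word for word to $\ell\nmid s$. In the example above,
$\Omega^1_4(\m)$ has two summands, of Loewy lengths $2$ and $1$, so it is neither
indecomposable nor rigid.

The hypothesis $n\ge3$ is needed in Corollary 5.6. For $n=2$, the untruncated
module $\A^{(2\ell-1)}\cong Z^1_{2\ell-1}$ is of type $\{1\}$, and it is a sum of
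two simple modules.

The hypothesis $\ell\ge3$ is needed in Theorem 4.7. For $\ell=2$ and $n=3$, the
vectors $x_1x_2x_3$ and $dx_1dx_2dx_3$ span isomorphic $\vv$-modules. Yet the
extension used in the proof of Theorem 5.2, applied to the projection of $Z$ onto
its $1$-forms, is an element of the centralizer that fixes the first vector and
kills the second.
\end{remark}

\end{document}
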